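\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Section}[2]{\par\bigskip\bigskip{\large #1\,. \ {\sc #2}}\par\nopagebreak\smallskip}
\newenvironment{stmt}[1]{\begin{description}\item[\normalfont\scshape #1.]\itshape}{\end{description}}

\begin{document}
\title{Iwasawa's $\mu$-invariant and Selmer ranks\\ in almost all false Tate curve extensions}
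\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\begin{minipage}{12.5cm}\small
{\sc Abstract.} Non-commutative Iwasawa theory rests on two unproved hypotheses: that $\mu$-invariants vanish and that Selmer groups are cotorsion. We prove both, for every number field $k\supset\mu_l$, over the extensions $k(\mu_{l^\infty},a^{1/l^\infty})$ with $a$ outside a set of density zero. More generally, we determine the Selmer corank over these fields for every absolutely irreducible $l$-adic or mod $l$ Galois representation. For an abelian variety that is ordinary at $l$, the Mordell--Weil rank over $k(a^{1/l^n})$ is then $O(n)$.
\end{minipage}\end{center}

\bigskip
Let $l$ be an odd prime, $k$ a number field containing $\mu_l$, and $k_\infty=k(\mu_{l^\infty})$. For a non-zero integer $a$ of $k$ put
$$K_a=k_\infty(a^{1/l^\infty}).$$
In general $G=G_{K_a/k}$ is the group $\Z_l(1)\rtimes\Z_l$. These \emph{false Tate curve extensions} are the basic examples of non-commutative $l$-adic Lie extensions.

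Ritter and Weiss [RW1] reduce the existence of non-abelian pseudomeasures, for certain Galois groups, to congruences between abelian ones, assuming throughout that Iwasawa's $\mu$-invariant vanishes. The main conjecture for totally real fields was later proved under the same assumption [RW2, Kak]. The assumption itself is known for abelian fields [FW] and their Galois $l$-extensions [Iw], and is open in general. The theory of [CFKSV] for elliptic curves needs, first of all, that the Selmer group is cotorsion. Over $k_\infty$ this is Mazur's conjecture [Ma]. It is known for elliptic curves over $\Q$ and abelian $k$ [Kat], but not for a general abelian variety or a general $k$. For recent progress on $\mu$-invariants of elliptic curves over $\Q$, see [GZ].

The corresponding statements over $K_a$ have so far been deduced from the cyclotomic conjectures, as in [HV, HO, CS]. Here we prove them without those conjectures, for almost all $a$. This means: for all $a$ such that the ideal $(a)$ avoids a set of ideals of natural density zero. The exceptional set depends on the field or representation under consideration. We show that for almost all $a$:
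\begin{enumerate}
\item for a given finite extension $L/k$, the unramified Iwasawa module of $LK_a$ has $\mu=0$;
\item for a given $l$-adic representation of $G_k$ ramified at finitely many primes, the dual fine Selmer group over $K_a$ is torsion (the weak Leopoldt property) and has $\mu=0$;
\item for a given abelian variety $A/k$, the Selmer group over $K_a$ has the conjectured corank. If $A$ is potentially ordinary at $l$, it is cotorsion, and $\rk A(k(a^{1/l^n}))=O(n)$;
\item the cyclotomic $\mu$-invariants satisfy $\mu(k(a^{1/l^n}))\le(n+1)\mu(k)$. If $A$ has good ordinary reduction at $l$ and $A[l]$ is absolutely irreducible, its Selmer group has the same corank over $k_\infty(a^{1/l^n})$ as over $k_\infty$.
\end{enumerate}
All four follow from one theorem, stated in \S5. Taking $k=\Q(\mu_l)$ in 1.\ shows that every number field lies in a two-dimensional $l$-adic Lie extension, containing its cyclotomic $\Z_l$-extension, for which $\mu=0$.

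We do not prove the conjectures of Iwasawa and Mazur over $k_\infty$ itself, so the hypothesis of [RW1] remains open. Also, the rational integers form a set of density zero in $k$, and the theorem says nothing about them.

The idea is as follows. If a cyclotomic conjecture fails, there are unwanted Selmer classes over $k_\infty$. For the failure to persist over $K_a$, one of them must lift to a unipotent extension defined by $a$. Global reciprocity turns this into a congruence for a matrix $\sum_\fq v_\fq(a)P(\Fr_\fq)$. The function $P$ has poles where Euler factors vanish, so for a typical $a$ this matrix is too large in every direction for the congruence to hold.

Several ingredients come from earlier work. The relation between Kummer towers and cup products with $a$ is due to Sharifi [Sh]; see also [LLSWW]. The cochain computation in \S3 is modelled on the Cassels--Tate pairing [Fl]. The primes that matter resemble those of Kolyvagin [Ru]. The averaging in Lemma 4.3 is the method of Bergelson and Richter [BR]. What appears to be new is the polar term $P$ and its use to obtain unconditional vanishing.

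The paper is arranged as follows. In \S1 we fix notation and collect standard facts. Section 2 replaces Iwasawa modules by vector spaces over a local field. The congruence is derived in \S3 and shown to fail for almost all $a$ in \S4. The theorem is proved in \S5 and applied in \S6.

\Section{1}{Notation and basic results}

Write $\Gamma=G_{k_\infty/k}$, $\kappa$ for the cyclotomic character, and $r_2=[k:\Q]/2$. Primes are always finite. If $\Sigma$ is a finite set of primes containing those above $l$, then $G_\Sigma$ is the Galois group of the maximal extension of $k$ unramified outside $\Sigma$. The local Galois group at $v$ is $G_v$. All cochains are continuous.

Almost every $a$ has $v_\fq(a)=1$ for some $\fq\nmid l$, and we consider only such $a$. Put $K=K_a$. After choosing compatible roots $a^{1/l^n}$ we have the Kummer cocycle $\alpha:G\to\Z_l(1)$. It identifies $H=G_{K/k_\infty}$ with $\Z_l(1)$. The stabilizer of the roots is a complement to $H$, which we identify with $\Gamma$. Fix a generator $h$ of $H$ and put $X=h-1$.

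Let $\fo$ be either a finite field of characteristic $l$ or the ring of integers in a finite extension of $\Q_l$. We call these the \emph{finite} and the \emph{$l$-adic} case. Let $E$ be the field of fractions of $\fo$, and $\Lambda=\fo[[\Gamma]]$. The ring $\fo[[G]]$ is a Noetherian local domain of finite global dimension, and $X\fo[[G]]=\fo[[G]]X$.

{\sc Fact 1.} \emph{If $N$ is a finitely generated $\fo[[G]]$-module, then}
$$\rk_{\fo[[G]]}N=\rk_\Lambda N/XN-\rk_\Lambda N[X].$$
\emph{Hence $\rk_\Lambda X^jN/X^{j+1}N\ge\rk_{\fo[[G]]}N$ for all $j\geq0$, with equality for large $j$.}

The formula is Howson's [Ho]; it follows from a finite free resolution of $N$. For the second assertion apply it to $X^jN$, which has no $X$-torsion for large $j$. In the $l$-adic case, with $\pi$ a prime element of $\fo$, the module $N$ is torsion with $\mu=0$ precisely when $N/\pi N$ is torsion over $(\fo/\pi)[[G]]$ (see [Ho]).

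Now fix a finite set $S$ of primes containing those above $l$, and a free $\fo$-module $T$ of finite rank with a continuous action of $G_S$. Put $V=T\otimes E$. Put $\cA=T$ in the finite case and $\cA=V/T$ in the $l$-adic case. For each $v\mid l$ fix a $G_v$-stable subspace $V_v^+\subset V$, and put $V_v^+=0$ for $v\nmid l$. Let $\cA_v^+$ be its image in $\cA$. The superscript $-$ denotes the corresponding quotients. For an algebraic extension $K'$ of $k_\infty$ define
$$\Sel(K',\cA)=\ker\Big(H^1(K',\cA)\to\prod_wH^1(K'_w,\cA_w^-)\Big).$$
If all $V_v^+$ are zero, this is the \emph{fine} Selmer group. We write
$$Y=Y(T)=\Sel(K,\cA)^\vee,\qquad \delta=\delta(V)=\sum_{v\mid l}[k_v:\Q_l]\dim V_v^+-r_2\dim V,$$
where $\vee$ is the Pontryagin dual.

Put $\Sigma=S\cup\{\fq:\fq\mid a\}$. For $w\nmid l$ the field $K_w$ has no unramified $l$-extension. So $\Sel(K,\cA)$ may be computed with classes unramified outside $\Sigma$ and local conditions above $\Sigma$ only. In particular $Y$ is finitely generated over $\fo[[G]]$.

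We also need cohomology with coefficients in a non-archimedean local field $F$ of residue characteristic $l$. Its valuation ring is $R$, with prime element $\varpi$.

{\sc Fact 2.} \emph{One has $H^3(G_\Sigma,R(1))=0$. The invariant maps $\inv_v:H^2(k_v,F(1))\to F$ take classes of $R(1)$-valued cocycles into $R$, and $\sum_{v\in\Sigma}\inv_v$ vanishes on $H^2(G_\Sigma,F(1))$. If $\chi:G_v\to F$ is an unramified homomorphism, then $\inv_v(\alpha\cup\chi)=\pm v(a)\chi(\Fr_v)$, with a sign independent of $v$.}

Let $M$ be a finite-dimensional $F$-representation of $G_\Sigma$ with $G_v$-stable subspaces $M_v^+$, where $M_v^+=0$ for $v\nmid l$. Set
$$\Sel(M)=\ker\Big(H^1(G_\Sigma,M)\to\bigoplus_{v\in\Sigma}H^1(k_v,M_v^-)\Big).$$
The linear dual $M^*$ is given the subspaces $(M_v^+)^\perp$ at $v\mid l$. A tensor product $M\otimes W$ is given the subspaces $M_v^+\otimes W$. Call $M$ \emph{regular at $v$} if neither $F$ nor $F(1)$ is a composition factor of the $G_v$-module $M$. For $v\nmid l$ this implies $H^1(k_v,M)=0$.

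{\sc Fact 3.} \emph{If $M$ is regular at every $v\in\Sigma$, then $\dim\Sel(M)-\dim\Sel(M^*(1))=\delta(M)$.}

Facts 2 and 3 follow from class field theory, Tate's duality theorems and the Euler characteristic formulas for finite modules [NSW, Chapters VII and VIII], on passing to the limit over $R/\varpi^n$. Fact 3 is the Greenberg--Wiles formula.

\Section{2}{Specialization to a local field}

We choose $F$ and a character $\psi:\Gamma\to R^\times$. In the finite case $R=\fo[[t]]$, and $\psi$ sends a generator of $\Gamma$ to $1+t$. In the $l$-adic case $R=\fo$ and $\psi=\kappa^s$ with $s\in\Z_l$. Several times below we discard countably many values of $s$. There are only countably many $a$, so \emph{one $s$ serves for all $a$}. Put
$$U=V\otimes_\fo F(\psi).$$
No prime splits completely in $k_\infty$. We may therefore assume that all Tate twists of $U$ and $U^*$ are regular at every prime; this is automatic in the finite case. Then their Selmer groups do not depend on $\Sigma\supset S$. Moreover $\Fr_\fq-1$ is invertible on $U$ and on $U^*$ for every $\fq\notin S$.

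\begin{stmt}{Lemma 2.1}
If $V$ is absolutely irreducible, some $g_0\in G_S$ acts on $U$ as a scalar $\lambda\in1+\varpi R$ which is not a root of unity.
\end{stmt}

In the finite case take any $g_0$ that acts trivially on $V$ and non-trivially on $k_\infty$.

In the $l$-adic case let $\mathfrak g$ be the Lie algebra of the image of $G_S$ in $\mathrm{GL}(V)\times\Gamma$. It is a subrepresentation of $\mathrm{End}_{\Q_l}(V)\oplus\Q_l$, which is semisimple by Chevalley's theorem. So the equivariant surjection $\mathfrak g\to\mathrm{Lie}\,\Gamma$ is non-zero on some invariant vector. The exponential of a small multiple of this vector is central in the image. By Schur's lemma we obtain $g_0$ with $\kappa(g_0)\ne1$ which acts on $V$ as a scalar $\lambda_0\equiv1\bmod\varpi$. Now $\lambda=\lambda_0\kappa(g_0)^s$ is a root of unity for only finitely many $s$, and we discard these.

\begin{stmt}{Lemma 2.2}
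Let $W$ be a finite-dimensional $F$-representation of $G$ whose composition factors have the form $F(\psi\kappa^j)$ with $j\in\Z$. Then $\dim\Sel(V\otimes W)=\dim\Hom_{\fo[[G]]}(Y,W)$.
\end{stmt}

Choose a $G$-stable lattice $W^0\subset W$ and put $\cB=(V\otimes W)/(T\otimes W^0)$. Then $\cB=\cA\otimes_\fo W'$, where $W'=W/W^0$ in the finite case and $W'=W^0$ in the $l$-adic case. The $\fo$-module $W'$ is free and $G_K$ acts trivially on it.

Define $\Sel(k,\cB)\subset H^1(G_\Sigma,\cB)$ by the local conditions at $\Sigma$. Its $R$-corank is $\dim\Sel(V\otimes W)$. On the other hand, the dual of $\Sel(K,\cB)^G=(\Sel(K,\cA)\otimes W')^G$ is $\Hom_R(W^0,R)\otimes_{\fo[[G]]}Y$, which has $R$-rank $\dim\Hom_{\fo[[G]]}(Y,W)$. So it suffices to show that restriction
$$\Sel(k,\cB)\to\Sel(K,\cB)^G$$
has finite kernel and cokernel.

By inflation--restriction and the snake lemma, these are controlled by finitely many groups $H^i(D,N\otimes W')$. Here $D$ is $G$ or a decomposition group in $G$, and $N$ is the cofinitely generated $\fo$-module $H^0(K,\cA)$ or $H^0(K_w,\cA_w^-)$. To see that they are finite we may assume $W=F(\psi\kappa^j)$.

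The group $D\cap H$ is trivial or isomorphic to $\Z_l$, so the modules $N_i=H^i(D\cap H,N)$ are cofinitely generated. The quotient $D/(D\cap H)$ is open in $\Gamma$; let $\gamma$ generate it. Then $\gamma-1$ has finite kernel and cokernel on $N_i\otimes W'$, unless $\psi\kappa^j(\gamma)$ is an eigenvalue of $\gamma$ on $N_i^\vee\otimes E$. In the finite case this cannot happen, as $\psi(\gamma)$ is transcendental over $\F_l$. In the $l$-adic case it happens for finitely many $s$ for each $a$, $D$ and $j$, and we discard these. The Hochschild--Serre spectral sequence finishes the proof.

\medskip
Let $W_a=Fe_1\oplus Fe_0$ be the Kummer extension of $F$ by $F(1)$, with
$$ge_1=\kappa(g)e_1,\qquad ge_0=e_0+\alpha(g)e_1 .$$
Here $\Z_l(1)$ is identified with $\Z_l$ by $\alpha(h)=1$. Since $\det W_a=\kappa$, we have $W_a^*(1)\simeq W_a$. For $M=U$ or $U^*$, regularity gives an exact sequence
$$0\to\Sel(M(1))\to\Sel(M\otimes W_a)\to\Sel(M).\eqno(1)$$

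\begin{stmt}{Proposition 2.3}
One has $\dim\Sel(U)=\dim\Sel(U(1))$, and
$$\max(0,\delta)\le\rk_{\fo[[G]]}Y\le\rk_\Lambda XY/X^2Y=\dim\Sel(U\otimes W_a)-\dim\Sel(U(1)).$$
\end{stmt}

After discarding countably many $s$ we have, for all $i\in\Z$ and $j\ge1$,
$$\dim\Hom_\Lambda(Y/X^jY,F(\psi\kappa^i))=\rk_\Lambda Y/X^jY.$$
By Lemma 2.2, both $\dim\Sel(U)$ and $\dim\Sel(U(1))$ therefore equal $\rk_\Lambda Y/XY$.

Consider $W^{(j)}=\Hom_\Lambda(\fo[[G]]/(X^j),F(\psi\kappa))$, with $G$ acting by right translation. The ring $\fo[[G]]/(X^j)$ has the $\Lambda$-basis $1,X,\dots,X^{j-1}$, and $\gamma X\gamma^{-1}\equiv\kappa(\gamma)X\bmod X^2$. So the composition factors of $W^{(j)}$ are $F(\psi\kappa^{1-i})$ for $0\le i<j$. Taking $e_1,e_0$ dual to $1,X$ shows that $W^{(2)}\simeq W_a(\psi)$. Frobenius reciprocity and Lemma 2.2 give
$$\dim\Sel(V\otimes W^{(j)})=\dim\Hom_\Lambda(Y/X^jY,F(\psi\kappa))=\rk_\Lambda Y/X^jY .$$
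The cases $j=1,2$ yield the equality in the proposition. By Fact 3 the left side is at least $j\delta$. Dividing by $j$ and letting $j\to\infty$, we get $\rk Y\ge\delta$ from Fact 1. The remaining inequality is also in Fact 1.

\Section{3}{The reciprocity congruence}

\emph{In this section and the next, $V$ is absolutely irreducible.} Let $M$ be one of $U$ and $U^*$, chosen so that
$$m=\dim\Sel(M)\le\dim\Sel(M^*).$$
We aim to show that the last map in (1) is zero for almost all $a$, so we may assume $m\ge1$. Replacing $g_0$ by its inverse if necessary, we let $g_0$ act on $M$ as $\lambda$.

Fix a $G_S$-stable lattice $M_0\subset M$, with dual lattice $M_0^*\subset M^*$. Choose cocycles
$$y_1,\dots,y_m:G_S\to M_0,\qquad x_1,\dots,x_m:G_S\to M_0^*,$$
such that the $y_i$ represent a basis of $\Sel(M)$ and the $x_j$ represent linearly independent classes in $\Sel(M^*)$. None of this depends on $a$.

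Let $\Omega$ be the set of $g\in G_S$ for which $g-1$ is invertible on $M$. It is open, stable under conjugation, and contains every $\Fr_\fq$ with $\fq\notin S$. Let $\fM$ be the discrete group $\Mat_m(F/R)$.

\begin{stmt}{Definition}
The polar part is the function $P:\Omega\to\fM$ given by
$$P(g)=\Big(\big\langle(g-1)^{-1}y_i(g),\,x_j(g)\big\rangle\Big)_{i,j}\ \bmod R .$$
\end{stmt}

\begin{stmt}{Lemma 3.1}
$P$ is a locally constant class function.
\end{stmt}

It is continuous with discrete target. Write $y=y_i$, $x=x_j$ and $u=(g-1)^{-1}y(g)$. Let $g'=\sigma g\sigma^{-1}$ and $u'=(g'-1)^{-1}y(g')$. The cocycle relation gives $u'=\sigma u-y(\sigma)$ and $x(g')=\sigma x(g)+(1-g')x(\sigma)$. Hence
$$\langle u',x(g')\rangle=\langle u,x(g)\rangle-\langle y(\sigma),\sigma x(g)\rangle+\langle g'^{-1}y(g'),x(\sigma)\rangle ,$$
and the last two terms lie in $R$.

\medskip
We can thus define a completely additive function on the non-zero ideals of $k$ by
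$$P(\fa)=\sum_{\fq\notin S}v_\fq(\fa)P(\Fr_\fq)\in\fM .$$
A row vector $b\in R^m$ is \emph{primitive} if one of its entries is a unit.

\begin{stmt}{Proposition 3.2}
There is an integer $c\ge0$, independent of $a$, with the following property. If the map $\Sel(M\otimes W_a)\to\Sel(M)$ is non-zero, then $\varpi^c\,b\,P((a))=0$ for some primitive $b\in R^m$.
\end{stmt}

{\sc Proof.} For $v\in\Sigma$ the Selmer conditions allow us to write, on $G_v$,
$$y_i=y_{i,v}^++du_{i,v},\qquad x_j=x_{j,v}^++d\xi_{j,v}.$$
Here $y_{i,v}^+$ takes values in $M_v^+$ and $x_{j,v}^+$ in its annihilator. For $v\in S$ we make these choices once and for all. Choose $c$ so that $\varpi^c$ multiplies the finitely many cochains
$$u_{i,v}\cup x_j-y_{i,v}^+\cup\xi_{j,v}\qquad(v\in S)$$
into $R$-valued ones.

Suppose that the map in question is non-zero. Then the class of $y=\sum b_iy_i$ lies in its image for some primitive $b$. After changing a lift by a coboundary, it is a cocycle $ze_1+ye_0$ on $G_\Sigma$. Regarding $z$ as a cochain with values in $M(1)$, the cocycle condition reads
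$$dz=-\alpha\cup y.$$
Fix $j$ and write $x=x_j$. The $3$-cocycle $\alpha\cup y\cup x$ takes values in $R(1)$. By Fact 2 it equals $d\eta$ for an $R(1)$-valued cochain $\eta$ on $G_\Sigma$. Then
$$\zeta=\eta+z\cup x$$
is a $2$-cocycle with values in $F(1)$, and $\sum_{v\in\Sigma}\inv_v\zeta=0$. We compute these invariants.

Fix $v\in\Sigma$. Put $u=\sum b_iu_{i,v}$, $y^+=\sum b_iy_{i,v}^+$ and $\xi=\xi_{j,v}$. Since the lift is a Selmer class, on $G_v$ we have
$$ze_1+ye_0=(\text{a cocycle with values in }M_v^+\otimes W_a)+d(we_1+u'e_0)$$
for some $w$ and $u'$. As $H^0(k_v,M_v^-)=0$, the difference $u'-u$ lies in $M_v^+$. We may therefore take $u'=u$. Comparing coefficients of $e_1$ gives
$$z=z^++dw+\alpha\cup u,\qquad dz^+=-\alpha\cup y^+,$$
where $z^+$ takes values in $M_v^+(1)$. By orthogonality,
$$z^+\cup x=z^+\cup d\xi=-\alpha\cup y^+\cup\xi-d(z^+\cup\xi).$$
Also $dw\cup x=d(w\cup x)$. So the restriction of $\zeta$ to $G_v$ is cohomologous to
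$$\eta+\alpha\cup\varepsilon_v,\qquad\text{where}\quad\varepsilon_v=u\cup x-y^+\cup\xi .$$
Note that $d\varepsilon_v=du\cup x+y^+\cup x=y\cup x$.

If $v\in S$, then $\varpi^c\varepsilon_v$ is $R$-valued. Hence $\inv_v\zeta\in\varpi^{-c}R$.

If $v=\fq\notin S$, then $y^+=0$ and $u=(\Fr_\fq-1)^{-1}y(\Fr_\fq)$. The cochain $\varepsilon_\fq(g)=\langle u,x(g)\rangle$ factors through the unramified quotient $\hat\Z$ of $G_\fq$, and so does $y\cup x$. Since $H^2(\hat\Z,R)=0$, there is an unramified $R$-valued cochain $\varepsilon^0$ with $d\varepsilon^0=y\cup x$. Then $\chi=\varepsilon_\fq-\varepsilon^0$ is an unramified homomorphism, and
$$\eta+\alpha\cup\varepsilon_\fq=(\eta+\alpha\cup\varepsilon^0)+\alpha\cup\chi .$$
The first summand is an $R(1)$-valued cocycle. By Fact 2,
$$\inv_\fq\zeta\equiv\pm v_\fq(a)\,\langle u,x(\Fr_\fq)\rangle\equiv\pm v_\fq(a)\,\big(bP(\Fr_\fq)\big)_j\ \bmod R .$$
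Summing over $\Sigma$ shows that $\varpi^c$ annihilates the $j$-th entry of $bP((a))$. This holds for every $j$, which proves the proposition.

\Section{4}{The distribution of the polar part}

Call $P_0\in\fM$ \emph{degenerate} if $\varpi^cbP_0=0$ for some primitive $b$. Let $\fB$ be the subgroup of $\fM$ generated by the differences $P(g)-P(g')$ with $g,g'\in\Omega$. We show that $\fB$ is large, and that the distribution of $P(\fa)$ is asymptotically invariant under $\fB$.

Put $\tau_n=\lambda^{l^n}-1$. These elements are non-zero and tend to $0$. Let $R_0$ be the closure of $\Z[\lambda+\lambda^{-1}]$ in $R$. It is an infinite compact ring, because it contains the non-zero non-unit $(\lambda-1)^2/\lambda$.

\begin{stmt}{Lemma 4.1}
There are matrices $Z_1,\dots,Z_{m^2}\in\Mat_m(R)$, forming an $F$-basis of $\Mat_m(F)$, such that the image of $\tau_n^{-1}R_0Z_i$ in $\fM$ lies in $\fB$ for all $i$ and $n$.
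\end{stmt}

Let $\mathcal N$ be the kernel of the action of $G_S$ on $M$. On $\mathcal N$ the cocycles $y_i$ and $x_j$ define a continuous $G_S$-equivariant homomorphism
$$\varphi:\mathcal N\to M_0^m\oplus(M_0^*)^m .$$
Its image $\mathcal L$ is closed. It is an $R_0$-module, because $g_0+g_0^{-1}$ acts on both $M$ and $M^*$ as $\lambda+\lambda^{-1}$.

We claim that $\mathcal L$ spans $M^m\oplus(M^*)^m$ over $F$. The modules $M$ and $M^*$ are absolutely irreducible, and they are not isomorphic since $\lambda\ne\lambda^{-1}$. If the span were proper, a non-trivial linear combination of the $y_i$, or of the $x_j$, would therefore vanish on $\mathcal N$. Such a cocycle $f$ factors through $G_S/\mathcal N$, in which $g_0$ is central. From $f(gg_0)=f(g_0g)$ we get $(\lambda^{\pm1}-1)f(g)=(g-1)f(g_0)$. So $f$ is a coboundary, contrary to the linear independence of the classes.

Define a symmetric $F$-bilinear map $\beta$ from $M^m\oplus(M^*)^m$ to $\Mat_m(F)$ by
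$$\beta\big((p,q),(p',q')\big)=\big(\langle p_i,q_j'\rangle+\langle p_i',q_j\rangle\big)_{i,j}.$$
Its values span $\Mat_m(F)$. By the claim, so do its values on $\mathcal L\times\mathcal L$, and we choose the $Z_i$ among the latter. Every element of $R_0Z_i$ is then a value of $\beta$ on $\mathcal L\times\mathcal L$.

Finally let $g=g_0^{l^n}$ and $\sigma,\sigma'\in\mathcal N$. Then $\sigma g-1$ acts on $M$ as $\tau_n$. Moreover $y_i(\sigma g)=y_i(\sigma)+y_i(g)$, and likewise for $x_j$. Therefore
$$P(\sigma\sigma'g)-P(\sigma g)-P(\sigma'g)+P(g)=\tau_n^{-1}\beta(\varphi(\sigma),\varphi(\sigma'))\ \bmod R.$$
The left side lies in $\fB$, which proves the lemma.

\begin{stmt}{Lemma 4.2}
For every $\epsilon>0$ there is a finite subgroup $\fB_\epsilon\subset\fB$ such that each coset of $\fB_\epsilon$ in $\fM$ contains at most $\epsilon|\fB_\epsilon|$ degenerate elements.
\end{stmt}

Give $R_0^{m^2}$ its Haar probability measure, and put $Z(\mathbf t)=\sum t_iZ_i$. Let $\mathcal C$ be the compact set of pairs $C,C'\in\Mat_m(R)$ for which the $m\times2m$ matrix $(C\,|\,C')$ has a maximal minor that is a unit. For such a pair set
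$$f(\mathbf t)=\det\big(C'+CZ(\mathbf t)\big).$$
Since $(C\,|\,C')$ has rank $m$, some matrix $C'+CZ$ with $Z\in\Mat_m(F)$ is invertible. As the $Z_i$ form a basis, $f$ is a non-zero polynomial. Points of $R_0$ have measure zero, so by Fubini's theorem the zero set of $f$ has measure zero. Hence the set $\{\mathbf t:|f(\mathbf t)|\le\theta\}$ has measure at most $\epsilon$ for some $\theta>0$. This set does not change if the entries of $C$ and $C'$ are altered by at most $\theta$. By compactness, one $\theta$ serves for all of $\mathcal C$.

Choose $\tau=\tau_n$ with $|\tau\varpi^{-c}|\le\theta$. Let $\fB_\epsilon$ be the image of the homomorphism $R_0^{m^2}\to\fM$ given by $\mathbf t\mapsto\tau^{-1}Z(\mathbf t)$. It is a finite subgroup of $\fB$, and Haar measure maps to the uniform measure on it.

Let $P_0\in\Mat_m(F)$ represent a coset. Intersect the row space of $(1\,|\,\tau P_0)$ with $R^{2m}$ and take an $R$-basis. This gives $(C,C')\in\mathcal C$ with $\tau P_0=C^{-1}C'$. Suppose that
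$$P_0+\tau^{-1}Z(\mathbf t)=\tau^{-1}C^{-1}\big(C'+CZ(\mathbf t)\big)$$
is degenerate. Then $bC^{-1}(C'+CZ(\mathbf t))\in\tau\varpi^{-c}R^m$ for a primitive $b$. Multiply on the right by the adjugate of $C'+CZ(\mathbf t)$, and then by $C$. This gives $f(\mathbf t)b\in\tau\varpi^{-c}R^m$, so $|f(\mathbf t)|\le\theta$. The lemma follows.

\medskip
Write $\mathbb E_x$ for the mean over the non-zero ideals of norm at most $x$. Recall that their number is asymptotic to a constant multiple of $x$.

\begin{stmt}{Lemma 4.3}
For every $B\in\fB$ and every function $\Phi:\fM\to[0,1]$,
$$\lim_{x\to\infty}\big(\mathbb E_x\Phi(P(\fa)+B)-\mathbb E_x\Phi(P(\fa))\big)=0 .$$
\end{stmt}

The $B$ that have this property for all $\Phi$ form a group. So let $B=P_1-P_2$, where $P_1$ and $P_2$ are values of $P$ on $\Omega$. By Lemma 3.1 and Chebotarev's theorem, for $\nu=1,2$ the primes with $P(\fq)=P_\nu$ include a set of positive natural density.

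Fix $0<\epsilon<1$. For large $i$, each of the two sets contains $\gg(1+\epsilon)^i/i$ primes with norm in the interval $((1+\epsilon)^i,(1+\epsilon)^{i+1}]$. Since $\sum1/i$ diverges, we can choose finite subsets $Q_1$ and $Q_2$ with the following properties. They are in bijection, corresponding primes have norms within a factor $1+\epsilon$, and $\ell_\nu=\sum_{\fq\in Q_\nu}1/N\fq\ge\epsilon^{-2}$.

Let $\omega_\nu(\fa)$ be the number of primes in $Q_\nu$ that divide $\fa$. Expanding the square shows that $\lim_x\mathbb E_x(\omega_\nu-\ell_\nu)^2\le\ell_\nu$. By Cauchy--Schwarz, inserting the weight $\omega_\nu/\ell_\nu$ changes the mean of a $[0,1]$-valued function by at most $\epsilon+o(1)$. Writing $\fa=\fq\fb$, we obtain for large $x$
\begin{align*}
\mathbb E_x\Phi(P(\fa))&=\frac1{\ell_1}\sum_{\fq\in Q_1}\frac1{N\fq}\,\mathbb E_{x/N\fq}\Phi(P(\fb)+P_1)+O(\epsilon),\\
\mathbb E_x\Phi(P(\fa)+B)&=\frac1{\ell_2}\sum_{\fq\in Q_2}\frac1{N\fq}\,\mathbb E_{x/N\fq}\Phi(P(\fb)+P_1)+O(\epsilon).
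\end{align*}
By the choice of the bijection, the right sides differ by $O(\epsilon)$. All implied constants here are absolute, so the lemma follows.

\begin{stmt}{Proposition 4.4}
For almost all $a$, the map $\Sel(M\otimes W_a)\to\Sel(M)$ is zero.
\end{stmt}

Let $\Phi$ be the characteristic function of the set of degenerate matrices. By Lemmas 4.3 and 4.2,
$$\mathbb E_x\Phi(P(\fa))=\mathbb E_x\Big(\frac1{|\fB_\epsilon|}\sum_{B\in\fB_\epsilon}\Phi(P(\fa)+B)\Big)+o(1)\le\epsilon+o(1).$$
So the ideals $\fa$ with $P(\fa)$ degenerate have density zero. Now apply Proposition 3.2.

\Section{5}{The corank formula}

\begin{stmt}{Theorem}
Let $k$ be a number field containing $\mu_l$. Let $V$ be an absolutely irreducible $l$-adic or mod $l$ representation of $G_k$, ramified at finitely many primes, with arbitrary $G_v$-stable subspaces $V_v^+$ for $v\mid l$. Then, for almost all $a$, the dual Selmer group $Y$ over $K_a$ satisfies
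$$\rk_{\fo[[G]]}Y=\rk_\Lambda XY/X^2Y=\max\Big(0,\ \sum_{v\mid l}[k_v:\Q_l]\dim V_v^+-r_2\dim V\Big).$$
\end{stmt}

By Proposition 2.3 it suffices to show that
$$\dim\Sel(U\otimes W_a)-\dim\Sel(U(1))=\max(0,\delta).$$
That proposition and Fact 3 give
$$\dim\Sel(U)=\dim\Sel(U(1))=\dim\Sel(U^*)+\delta=\dim\Sel(U^*(1))+\delta .$$

If $\delta\le0$, we may take $M=U$ in \S3. By Proposition 4.4 and (1), $\Sel(U\otimes W_a)=\Sel(U(1))$ for almost all $a$, as required.

If $\delta>0$, we take $M=U^*$ and obtain $\Sel(U^*\otimes W_a)=\Sel(U^*(1))$ for almost all $a$. Since $(U\otimes W_a)^*(1)\simeq U^*\otimes W_a$, Fact 3 yields
$$\dim\Sel(U\otimes W_a)=2\delta+\dim\Sel(U^*(1))=\delta+\dim\Sel(U(1)).$$
The theorem is proved.

\Section{6}{Class groups and abelian varieties}

Call an $\fo[[G]]$-module \emph{small} if it is finitely generated over $\fo[[H]]$. Small modules are torsion. Every decomposition group in $G$ has open image in $\Gamma$. So a module induced from a finitely generated $\fo$-module over a decomposition group is small. In particular, the duals of the semi-local $H^0$-terms at $\Sigma$ are small. The long exact cohomology sequences therefore give the following.
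\begin{itemize}
\item[(i)] In the $l$-adic case, give $T/\pi T$ the local conditions induced by $T\cap V_v^+$. Then the natural map $Y(T)/\pi Y(T)\to Y(T/\pi T)$ has small kernel and cokernel.
\item[(ii)] In the finite case with all $V_v^+=0$, an exact sequence $0\to T'\to T\to T''\to0$ gives a complex $Y(T'')\to Y(T)\to Y(T')$ with small homology in the middle.
\end{itemize}
We also use Harris' estimate ([Ha]; see [BLLS] for both coefficient rings). If $N$ is a finitely generated torsion module over $\Z_l[[G]]$ or $\F_l[[G]]$, then its $G^{l^n}$-coinvariants have rank $O(l^n)$ over $\Z_l$ or $\F_l$ respectively. Put
$$L_n=k(a^{1/l^n}),\qquad k_n=L_n(\mu_{l^n}).$$
The group $G_n=G_{K/k_n}$ contains $G^{l^n}$, and all its open subgroups are generated by two elements.

\begin{stmt}{Proposition 6.1}
\begin{enumerate}
\item Let $T$ be any $l$-adic or mod $l$ representation as in \S1, not necessarily irreducible. For almost all $a$, its dual fine Selmer group over $K_a$ is torsion. In the $l$-adic case it also has $\mu=0$.
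\item Let $L/k$ be finite, and let $\fX$ be the Galois group of the maximal unramified abelian pro-$l$ extension of $LK_a$. For almost all $a$, the $\Z_l[[G_{LK_a/L}]]$-module $\fX$ is torsion with $\mu=0$, and the class group of $Lk_n$ has $l$-rank $O(l^n)$.
\end{enumerate}
\end{stmt}

By (i) it suffices to prove 1.\ in the finite case. After extending scalars, all composition factors of $T$ are absolutely irreducible. Each has $\delta<0$, so the theorem and (ii) apply.

For 2., apply 1.\ to the representation of $G_k$ induced from the trivial $G_L$-module $\F_l$. By Shapiro's lemma $\fX'/l\fX'$ is torsion, where $\fX'$ is the quotient of $\fX$ in which all primes above $l$ split. The kernel of $\fX\to\fX'$ is generated by Frobenius elements above $l$. It is thus a quotient of a finite sum of modules induced from $\Z_l$ over decomposition groups, and these are torsion modulo $l$. So $\fX/l\fX$ is torsion.

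Finally, $\fX$ maps to the $l$-class group of $Lk_n$ through its $G_{LK/Lk_n}$-coinvariants. The cokernel is a quotient of $G_{LK/Lk_n}$. Harris' estimate gives the bound on the $l$-rank.

\medskip
Now let $A/k$ be an abelian variety of dimension $d$, and let $T$ be its Tate module. For $v\mid l$ let $V_v^+$ be the smallest $G_v$-stable subspace such that inertia acts on $V/V_v^+$ through a finite group. Put $f_v=\dim V_v^-$. One has $f_v\le d$, and we call $A$ \emph{potentially ordinary at $l$} if $f_v=d$ for all $v\mid l$.

By Coates and Greenberg [CG, Proposition 4.3], over a local field containing $k_v(\mu_{l^\infty})$ the image of the Kummer map is the image of $H^1(\,\cdot\,,\cA_v^+)$. Away from $l$ the Kummer image is zero. So for $K'\supset k_\infty$ the group $\Sel(K',\cA)$ is the usual $l^\infty$-Selmer group of $A$.

\begin{stmt}{Proposition 6.2}
For almost all $a$, the Selmer group of $A$ over $K_a$ has $\Z_l[[G]]$-corank
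$$\sum_{v\mid l}[k_v:\Q_l]\,(d-f_v).$$
If $A$ is potentially ordinary at $l$, then for almost all $a$ it is cotorsion, and
$$\rk A(k_n)=O(l^n),\qquad\rk A\big(k(a^{1/l^n})\big)=O(n).$$
\end{stmt}

{\sc Proof.} The displayed sum is $\delta(V)$. By Faltings [Fa], $V$ is semisimple. After extending scalars it is a direct sum of absolutely irreducible representations $V_i$. The subspace $V_v^+$ is spanned by the $(\sigma-1)V$, with $\sigma$ in a sufficiently small open subgroup of inertia, so it decomposes accordingly. The rank of $Y$ does not depend on the lattice and is additive in direct sums. By the theorem, it is enough to show that $\delta(V_i)\ge0$ for each $i$.

Let $I$ be the representation of $G_\Q$ induced from $V_i$. It is Hodge--Tate at $l$ with weights in $\{0,1\}$, where $\kappa$ has weight $1$. Let $n_1$ be the multiplicity of the weight $1$. Then $\det I$ is $\kappa^{n_1}$ times a character of finite order. Weil's theorem on Frobenius eigenvalues gives $n_1=\frac12\dim I=r_2\dim V_i$. The quotients $V_{i,v}^-$ contribute only the weight $0$. Hence $n_1\le\sum_{v\mid l}[k_v:\Q_l]\dim V_{i,v}^+$, which says that $\delta(V_i)\ge0$.

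Suppose now that $Y$ is torsion. The kernel of $A(k_n)\otimes\Q_l/\Z_l\to\Sel(K,\cA)^{G_n}$ embeds in $H^1(G_n,A(K)[l^\infty])$, which has corank at most $4d$. Harris' estimate gives $\rk A(k_n)=O(l^n)$. (For elliptic curves this deduction is in [HV].)

Let $l^{n_0}$ be the number of $l$-power roots of unity in $k$, and let $n>n_0$. Then $G_{k_n/k}=H/H^{l^n}\rtimes\Delta$, where $\Delta=G_{k_n/L_n}$ has order $l^{n-n_0}$. Let $J$ be the sum of the eigenspaces in $A(k_n)\otimes\mathbb C$ belonging to the faithful characters of $H/H^{l^n}$. The group $\Delta$ permutes these characters freely, so $J$ is a free $\mathbb C[\Delta]$-module. Therefore
$$\rk A(L_n)-\rk A(L_{n-1})=\dim J^\Delta=l^{n_0-n}\dim J=O(1).$$
Summing over $n$ completes the proof.

\medskip
We finally return to cyclotomic $\Z_l$-extensions. Let $Y_n=\Sel(L_nk_\infty,\cA)^\vee$, a module over $\Lambda=\fo[[G_{L_nk_\infty/L_n}]]$.

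\begin{stmt}{Proposition 6.3}
Let $\fo=\Z_l$, let $T/lT$ be absolutely irreducible, and assume $\delta\le0$. For almost all $a$ the following hold.
\begin{enumerate}
\item $Y$ is torsion with $\mu=0$.
\item $\rk_\Lambda Y_n=\rk_\Lambda Y_0$ for all $n$.
\item If $Y_0$ is torsion, then $\mu(Y_n)\le(n+1)\mu(Y_0)$ for all $n$.
\end{enumerate}
\end{stmt}

{\sc Proof.} Apply the theorem to $T/lT$. It shows that $Y(T/lT)$ is torsion, which gives 1.\ by (i). It also shows that $XY(T/lT)/X^2Y(T/lT)$ is finite, so $XY(T/lT)$ is small by Nakayama's lemma. Put $\bar Y=Y/lY$. By (i) the module $X\bar Y$ is small too. Hence $X\bar Y/X^2\bar Y$ is finite.

Put $\omega_n=(1+X)^{l^n}-1$. The field $L_nk_\infty$ has finitely many primes above $\Sigma$, and $K/L_nk_\infty$ is a $\Z_l$-extension. By inflation--restriction, the map $Y/\omega_nY\to Y_n$ has kernel and cokernel finitely generated over $\Z_l$. It thus suffices to study $N=\omega_{n-1}Y/\omega_nY$ for $n\ge1$.

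This is a compact module over $\Z_l[[X]]/(\omega_n/\omega_{n-1})$. That ring is a discrete valuation ring with prime element $X$, and $l\in(X^2)$ in it because $l$ is odd. So multiplication by $\omega_{n-1}$ induces surjections
$$\bar Y/X\bar Y\to N/XN,\qquad X\bar Y/X^2\bar Y\to XN/X^2N .$$
By the second surjection and Nakayama's lemma, $XN$ is finitely generated over $\Z_l$. The first surjection is $\Lambda$-linear, because $\gamma\omega_{n-1}\gamma^{-1}/\omega_{n-1}\equiv1\bmod(l,X)$ for $\gamma\in\Gamma$. Hence $N$ is $\Lambda$-torsion, and
$$\mu(N)\le\rk_{\F_l[[\Gamma]]}\bar Y/X\bar Y .$$
If $Y_0$ is torsion, the right side is at most $\mu(Y/XY)=\mu(Y_0)$. Now 2.\ and 3.\ follow by induction on $n$.

\begin{stmt}{Corollary}
\begin{enumerate}
\item For almost all $a$, Iwasawa's cyclotomic $\mu$-invariants satisfy
$$\mu\big(k(a^{1/l^n})\big)\le(n+1)\mu(k)\quad\text{for all }n.$$
\item Let $A/k$ have good ordinary reduction at $l$, with $A[l]$ absolutely irreducible. For almost all $a$, the dual Selmer group of $A$ over $K_a$ is torsion with $\mu=0$. Moreover, for all $n$, the Selmer group of $(\mathrm{Res}_{L_n/k}A)/A$ over $k_\infty$ is $\Lambda$-cotorsion.
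\end{enumerate}
\end{stmt}

For 1.\ take $T=\Z_l$ and $V_v^+=0$. Then $Y_n$ is the quotient of the unramified Iwasawa module of $L_n$ by a finitely generated $\Z_l$-module, so it is torsion and has the same $\mu$-invariant. In 2.\ we have $\delta=0$, and $\mathrm{Res}_{L_n/k}A$ is isogenous to the product of $A$ and the stated quotient. By Shapiro's lemma, the Selmer group of that quotient has corank $\rk_\Lambda Y_n-\rk_\Lambda Y_0=0$.

{\sc Remark.} The corollary proves the cotorsion statement of Mazur's conjecture for almost all twists of $A$ by cyclic extensions $k(a^{1/l})$, without knowing it for $A$. By Weil restriction, Proposition 6.2 also applies to an abelian variety over an arbitrary number field, with $a$ running through $\Z[\mu_l]$.

\bigskip\bigskip
{\large\sc References}
\small
\begin{list}{}{\leftmargin 19mm \labelwidth 17mm \itemsep 0pt \parsep 2pt}
\item[{[BLLS]}] Bergeron, N., Linnell, P., L\"uck, W.\ and Sauer, R., \emph{On the growth of Betti numbers in $p$-adic analytic towers.} Groups Geom.\ Dyn.\ {\bf 8} (2014), 311--329
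\item[{[BR]}] Bergelson, V.\ and Richter, F.K., \emph{Dynamical generalizations of the prime number theorem and disjointness of additive and multiplicative semigroup actions.} Duke Math.\ J.\ {\bf 171} (2022), 3133--3200
\item[{[CFKSV]}] Coates, J., Fukaya, T., Kato, K., Sujatha, R.\ and Venjakob, O., \emph{The $GL_2$ main conjecture for elliptic curves without complex multiplication.} Publ.\ Math.\ IH\'ES {\bf 101} (2005), 163--208
\item[{[CG]}] Coates, J.\ and Greenberg, R., \emph{Kummer theory for abelian varieties over local fields.} Invent.\ Math.\ {\bf 124} (1996), 129--174
\item[{[CS]}] Coates, J.\ and Sujatha, R., \emph{Fine Selmer groups of elliptic curves over $p$-adic Lie extensions.} Math.\ Ann.\ {\bf 331} (2005), 809--839
\item[{[Fa]}] Faltings, G., \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern.} Invent.\ Math.\ {\bf 73} (1983), 349--366
\item[{[Fl]}] Flach, M., \emph{A generalisation of the Cassels--Tate pairing.} J.\ reine angew.\ Math.\ {\bf 412} (1990), 113--127
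\item[{[FW]}] Ferrero, B.\ and Washington, L.C., \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields.} Ann.\ of Math.\ {\bf 109} (1979), 377--395
\item[{[GZ]}] Geng, H.\ and Zhai, S., \emph{On Greenberg's conjecture for elliptic curves.} arXiv:2612.29268
\item[{[Ha]}] Harris, M., \emph{$p$-adic representations arising from descent on abelian varieties.} Compositio Math.\ {\bf 39} (1979), 177--245; correction, ibid.\ {\bf 121} (2000), 105--108
\item[{[HO]}] Hachimori, Y.\ and Ochiai, T., \emph{Notes on non-commutative Iwasawa theory.} Asian J.\ Math.\ {\bf 14} (2010)
\item[{[Ho]}] Howson, S., \emph{Euler characteristics as invariants of Iwasawa modules.} Proc.\ London Math.\ Soc.\ {\bf 85} (2002), 634--658
\item[{[HV]}] Hachimori, Y.\ and Venjakob, O., \emph{Completely faithful Selmer groups over Kummer extensions.} Doc.\ Math., Extra Volume Kato (2003), 443--478
\item[{[Iw]}] Iwasawa, K., \emph{On the $\mu$-invariants of $\Z_l$-extensions.} In: Number Theory, Algebraic Geometry and Commutative Algebra, Kinokuniya (1973), 1--11
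\item[{[Kak]}] Kakde, M., \emph{The main conjecture of Iwasawa theory for totally real fields.} Invent.\ Math.\ {\bf 193} (2013), 539--626
\item[{[Kat]}] Kato, K., \emph{$p$-adic Hodge theory and values of zeta functions of modular forms.} Ast\'erisque {\bf 295} (2004), 117--290
\item[{[LLSWW]}] Lam, Y.H.J., Liu, Y., Sharifi, R., Wake, P.\ and Wang, J., \emph{Generalized Bockstein maps and Massey products.} arXiv:2004.11510
\item[{[Ma]}] Mazur, B., \emph{Rational points of abelian varieties with values in towers of number fields.} Invent.\ Math.\ {\bf 18} (1972), 183--266
\item[{[NSW]}] Neukirch, J., Schmidt, A.\ and Wingberg, K., \emph{Cohomology of Number Fields.} 2nd ed., Springer (2008)
\item[{[Ru]}] Rubin, K., \emph{Euler Systems.} Annals of Math.\ Studies {\bf 147}, Princeton (2000)
\item[{[RW1]}] Ritter, J.\ and Weiss, A., \emph{Non-abelian pseudomeasures and congruences between abelian Iwasawa $L$-functions.} Pure Appl.\ Math.\ Q.\ {\bf 4} (2008), 1085--1106
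\item[{[RW2]}] Ritter, J.\ and Weiss, A., \emph{On the ``main conjecture'' of equivariant Iwasawa theory.} J.\ Amer.\ Math.\ Soc.\ {\bf 24} (2011), 1015--1050
\item[{[Sh]}] Sharifi, R., \emph{Massey products and ideal class groups.} J.\ reine angew.\ Math.\ {\bf 603} (2007), 1--33
\end{list}

\end{document}
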